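# A short proof of the Okabe–Wheeler theorems on the p-elastic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okabe and Wheeler proved that the constant-speed $p$-elastic flow of closed planar curves has global weak solutions for $p\ge2$. For $p=2$ they also proved uniqueness and subconvergence to an elastica. We give a short, self-contained proof of both theorems. The existence proof uses no estimate beyond the energy inequality, and it works for every $p>1$ in every dimension. It also yields subconvergence for every $p>1$.

## 1. Introduction

### The problem

Fix $1<p<\infty$, $\lambda>0$ and $n\ge2$. Let $S=\mathbb R/\mathbb Z$ and
$$X=W^{2,p}(S;\mathbb R^n),\qquad H=L^2(S;\mathbb R^n).$$
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $H$, and $\|\cdot\|_q$ for the $L^q(S)$ norm. A prime denotes $\partial_x$ and a dot denotes $\partial_t$.

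An immersed curve $u\in X$ with length $L=L(u)$ and curvature $\kappa$ has energy
$$\mathcal E(u)=\frac1p\int_u|\kappa|^p\,ds+\lambda L(u).$$
Let $\mathcal A=\{u\in X:|u'|\equiv L(u)>0\}$ be the set of constant-speed curves. For $u\in\mathcal A$ we have $\mathcal E(u)=\frac1pL^{1-2p}\|u''\|_p^p+\lambda L$. The first variation at $u\in\mathcal A$ in a direction $\eta\in X$ is
$$\mathcal E'(u)\eta=\int_0^1\Big(L^{1-2p}|u''|^{p-2}u''\cdot\eta''+a_u\,u'\cdot\eta'\Big)dx,\qquad a_u=\frac\lambda L-\frac{2p-1}{p}\,\frac{|u''|^p}{L^{2p+1}}.\tag{1}$$
This formula is checked in Section 2. For $x,y\in[0,1]$ put $k(x,y)=x-\mathbf 1_{\{y<x\}}$, and define
$$\Phi_u\eta(x)=L^{-2}\int_0^1k(x,y)\,(u'\cdot\eta')(y)\,dy,\qquad P_u\eta=\eta+(\Phi_u\eta)\,u'.$$
The function $\Phi_u\eta$ is called $\Phi_1(u,\eta)$ in [OW].

Fix an initial curve $\gamma_0\in\mathcal A$, and let
$$K=\{u\in\mathcal A:\mathcal E(u)\le\mathcal E(\gamma_0)\}.$$

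**Definition** ([OW, Definition 1.1]). A *weak solution on $[0,T]$* is a map $\gamma\in L^\infty(0,T;X)\cap H^1(0,T;H)$ such that $\gamma(0)=\gamma_0$, $\gamma(t)\in K$ for a.e. $t$, and
$$\int_0^T\Big(\mathcal E'(\gamma)\eta+L(\gamma)\langle\dot\gamma,P_\gamma\eta\rangle\Big)dt=0\quad\text{for all }\eta\in L^\infty(0,T;X),\tag{2}$$
$$\mathcal E(\gamma(T))+\frac12\int_0^TL(\gamma)\|\dot\gamma\|^2\,dt\le\mathcal E(\gamma_0).\tag{3}$$
A *global weak solution* is a map on $[0,\infty)$ that is a weak solution on every $[0,T]$.

**Theorem.** *Let $1<p<\infty$, $n\ge2$ and $\gamma_0\in\mathcal A$.*

**(A)** *There is a global weak solution.*

**(B)** *For every global weak solution $\gamma$ there are times $t_j\uparrow\infty$ and points $q_j\in\mathbb R^n$ such that $\gamma(t_j)-q_j$ converges strongly in $W^{2,p}$ to a critical point of $\mathcal E$.*

**(C)** *If $p=2$, the weak solution is unique on every $[0,T]$, and*
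$$\mathcal E(\gamma(t))+\frac12\int_s^tL(\gamma)\|\dot\gamma\|^2\le\mathcal E(\gamma(s))\qquad\text{for all }0\le s\le t.\tag{4}$$
*Moreover, the sequence in* (B) *can be chosen to converge strongly in $H^4$, and its limit is a smooth elastica.*

### Previous results

Okabe and Wheeler proved (A) for $n=2$ and $p\ge2$ [OW, Theorem 1.2]. They proved (C) for $n=2$, with weak $H^4$ convergence [OW, Theorem 1.3]. They left subconvergence for $p>2$ open. I know of no other proof of these two theorems.

Blatt, Hopper and Vorderobermeier study a different weak formulation, which prescribes the normal velocity and has no $\Phi$ term. For $p\ge2$ and all $n$, they proved short-time existence using approximate normal graphs [BHV1]. They then proved global existence and $W^{2,p}$ subconvergence using a sixth-order regularized flow [BHV2]. We make no claim about that formulation.

### What is new

Like [OW], we use De Giorgi's minimizing movements (see [AGS]). The main difficulty is to pass to the limit in the terms $|\gamma''|^{p-2}\gamma''$ and $|\gamma''|^p$. The simplifications are as follows.

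1. **Existence needs no regularity theory.** In [OW, Lemmas 3.7, 3.8, 3.12, 3.13], the authors prove $L^\infty$ bounds on $\gamma''$ and $H^1$ bounds on $|\gamma''|^{p-2}\gamma''$, apply Minty's method, and treat $|\gamma''|^p$ by a further argument. We replace all of this by one observation: the equation bounds $\mathcal E'(\gamma)\eta$ in terms of the $C^1$ norm of $\eta$. Testing with the approximation minus its limit then gives strong $W^{2,p}$ convergence. The same test proves (B).

2. **One weak limit defines the solution for all time.** We choose the duration of each step *after* minimizing. A single step function then satisfies the equation and the energy inequality exactly, with its discrete velocity in place of $\dot\gamma$. A weak limit of these velocities replaces the three interpolants, the interpolation inequalities and the space-time Hölder estimates of [OW, Lemmas 3.9–3.11].

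3. **The case $p=2$ is direct.** Uniqueness follows from one Gronwall inequality, without the rescaling and smallness argument of [OW, Lemma 5.1]. Convergence in $H^4$ follows by integrating the equation once in $x$. This replaces [OW, Lemmas 4.5, 4.6, 5.2].

To my knowledge, the following conclusions are also new for this flow: the range $1<p<2$, the case $n\ge3$, statement (B) for $p\ne2$, and strong convergence in (C).

Several ideas are borrowed. The reparametrized variation in Lemma 2 is that of [Ba] and [OW], and identity (12) is used in [OW]. Both are proved again here. Lemma 1(b) is a condition of Browder's type $(S_+)$ [Br]. For $p=2$ it is related to the Palais–Smale property of Langer and Singer [LS]. Constructing nonconvex gradient flows from a closedness property of the gradient is a familiar strategy; see [RS].

The proofs rely only on textbook facts. The main ones are the compactness of the embedding $X\subset C^1$ and the Radon–Riesz theorem: if $f_j\rightharpoonup f$ in $L^p$, $1<p<\infty$, and $\limsup\|f_j\|_p\le\|f\|_p$, then $f_j\to f$ in $L^p$.

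## 2. Two lemmas

Positive constants $c,C$ depend only on $n$, $p$, $\lambda$ and $\mathcal E(\gamma_0)$.

**The first variation.** For an immersed curve $u\in X$,
$$\mathcal E(u)=\int_0^1\Big(\frac{|N|^p}{p\,|u'|^{2p-1}}+\lambda|u'|\Big)dx,\qquad N=u''-\frac{u'\cdot u''}{|u'|^2}\,u'.$$
Along $u+\varepsilon\eta$ with $|\varepsilon|$ small, the $\varepsilon$-derivative of the integrand is dominated by a multiple of $1+|u''|^p+|\eta''|^p$. So we may differentiate under the integral. If $u\in\mathcal A$, then $u'\cdot u''=0$. Hence $N=u''$, and the variation of $N$ is $\eta''$ plus a multiple of $u'$. That multiple is orthogonal to $N$, and (1) follows.

**Elementary bounds.** Let $u\in K$. Since $u'$ has mean zero, $L=\|u'\|_\infty\le\|u''\|_p$. Therefore $\mathcal E(u)\ge\frac1pL^{1-p}+\lambda L$, and so
$$c\le L(u)\le C,\qquad\|u''\|_p+\|a_u\|_1\le C,\qquad|\mathcal E'(u)\eta|\le C\|\eta\|_X.\tag{5}$$
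In particular, a subset of $K$ that is bounded in $H$ is bounded in $X$.

**The equation at a fixed time.** For a pair $(u,v)\in K\times H$, consider the condition
$$\mathcal E'(u)\eta+L(u)\langle v,P_u\eta\rangle=0\qquad\text{for all }\eta\in X.\tag{$*$}$$
If $\gamma$ is a weak solution, then $(\gamma(t),\dot\gamma(t))$ satisfies $(*)$ for a.e. $t$. To see this, test (2) with $\mathbf 1_I(t)\eta(x)$, where $I$ is any interval and $\eta$ lies in a countable dense subset of $X$.

Since $|k|\le1$, we have $|P_u\eta|\le\|\eta\|_\infty+\|\eta'\|_\infty=\|\eta\|_{C^1}$. Thus $(*)$ implies the key estimate
$$|\mathcal E'(u)\eta|\le C\,\|v\|\,\|\eta\|_{C^1}.\tag{6}$$

**Lemma 1 (compactness).** *Let $u_j\in K$ and $u_j\rightharpoonup u$ weakly in $H$.*

(a) *Then $u_j\to u$ weakly in $X$ and strongly in $C^1$. Moreover $u\in K$ and $\mathcal E(u)\le\liminf\mathcal E(u_j)$.*

(b) *If also $\mathcal E'(u_j)(u_j-u)\to0$, then $u_j\to u$ strongly in $X$, and $\mathcal E'(u_j)\eta\to\mathcal E'(u)\eta$ for every $\eta\in X$.*

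*Proof.* (a) The sequence is bounded in $H$, hence in $X$. This gives both convergences. It follows that $|u'|\equiv\lim L(u_j)\ge c$ and $\|u''\|_p\le\liminf\|u_j''\|_p$, which gives the remaining claims.

(b) Take $\eta=u_j-u$ in formula (1) for $\mathcal E'(u_j)$. The term containing $a_{u_j}$ tends to zero by (5) and (a), so the other term does too. By convexity of $|\cdot|^p$,
$$\frac1p\big(\|u_j''\|_p^p-\|u''\|_p^p\big)\le\int_0^1|u_j''|^{p-2}u_j''\cdot(u_j''-u'')\,dx\longrightarrow0.$$
By Radon–Riesz, $u_j''\to u''$ in $L^p$. Hence $|u_j''|^{p-2}u_j''\to|u''|^{p-2}u''$ in $L^{p/(p-1)}$ and $a_{u_j}\to a_u$ in $L^1$. So we can pass to the limit in (1). ∎

**Lemma 2 (one time step).** *For $f\in K$ and $\tau>0$ there is a pair $(u,v)\in K\times H$ satisfying $(*)$ such that, with $h=\tau L(u)$,*
$$u=f+hv,\qquad\mathcal E(u)+\frac h2L(u)\|v\|^2\le\mathcal E(f).$$

*Proof.* Minimize $F(u)=\mathcal E(u)+\frac1{2\tau}\|u-f\|^2$ over $\mathcal A$. The competitors with $F(u)\le F(f)=\mathcal E(f)$ lie in $K$ and are bounded in $H$. So Lemma 1(a) gives a minimizer $u\in K$. Put $v=(u-f)/h$. The asserted inequality is then exactly $F(u)\le F(f)$.

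To prove $(*)$, fix $\eta\in X$. For small $|\varepsilon|$ the curve $u+\varepsilon\eta$ is immersed. Its normalized arclength
$$s_\varepsilon(x)=\frac1{L(u+\varepsilon\eta)}\int_0^x|u'+\varepsilon\eta'|\,dy$$
is $C^1$ in $(\varepsilon,x)$ and defines a $W^{2,p}$ diffeomorphism of $S$. Differentiating gives $\partial_\varepsilon s_\varepsilon|_{\varepsilon=0}=-\Phi_u\eta$, and $s_0=\mathrm{id}$. By the implicit function theorem, $s_\varepsilon^{-1}(x)$ is also $C^1$ in $(\varepsilon,x)$, with $\partial_\varepsilon s_\varepsilon^{-1}|_{\varepsilon=0}=\Phi_u\eta$. Hence $u_\varepsilon=(u+\varepsilon\eta)\circ s_\varepsilon^{-1}$ satisfies
$$u_\varepsilon\in\mathcal A,\qquad\mathcal E(u_\varepsilon)=\mathcal E(u+\varepsilon\eta),\qquad\partial_\varepsilon u_\varepsilon|_{\varepsilon=0}=P_u\eta.$$
By minimality,
$$0=\frac d{d\varepsilon}F(u_\varepsilon)\Big|_{\varepsilon=0}=\mathcal E'(u)\eta+\frac1\tau\langle u-f,P_u\eta\rangle.$$
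Since $(u-f)/\tau=L(u)v$, this is $(*)$. ∎

## 3. Existence: proof of (A)

**Step 1: approximation.** Let $0<\tau\le1$, $u_0=\gamma_0$ and $t_0=0$. Apply Lemma 2 repeatedly with $f=u_{i-1}$ to obtain $u_i,v_i,h_i$, and put $t_i=t_{i-1}+h_i$. By (5), $c\tau\le h_i\le C\tau$, so $t_i\to\infty$. Define
$$(\gamma_\tau,V_\tau)=(u_i,v_i)\quad\text{on }(t_{i-1},t_i].$$
This pair satisfies $(*)$ at every $t>0$. Summing the inequalities of Lemma 2 gives
$$\mathcal E(\gamma_\tau(t))+\frac12\int_0^tL(\gamma_\tau)\|V_\tau\|^2\le\mathcal E(\gamma_0)\qquad\text{for all }t>0.\tag{7}$$
Thus $V_\tau$ is bounded in $L^2(0,\infty;H)$. For $t\in(t_{i-1},t_i]$, the Cauchy–Schwarz inequality gives
$$\Big\|\gamma_\tau(t)-\gamma_0-\int_0^tV_\tau\Big\|=\Big\|\int_t^{t_i}V_\tau\Big\|\le C\sqrt\tau.\tag{8}$$

**Step 2: the limit.** Choose a sequence $\tau\to0$ along which $V_\tau\rightharpoonup V$ in $L^2(0,\infty;H)$, and define
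$$\gamma(t)=\gamma_0+\int_0^tV.$$
By (8), $\gamma_\tau(t)\rightharpoonup\gamma(t)$ in $H$ for every $t>0$. Lemma 1(a) then gives, for every $t>0$,
$$\gamma(t)\in K,\qquad\|\gamma_\tau(t)-\gamma(t)\|_{C^1}\to0,\qquad\mathcal E(\gamma(t))\le\liminf\mathcal E(\gamma_\tau(t)).\tag{9}$$

Fix $T>0$. On $(0,T]$ the curves $\gamma_\tau(t)$ and $\gamma(t)$ are uniformly bounded in $H$, hence in $X$. By Lemma 1(a), $\gamma$ is weakly continuous into the separable space $X$, hence measurable. So $\gamma\in L^\infty(0,T;X)\cap H^1(0,T;H)$, with $\gamma(0)=\gamma_0$ and $\dot\gamma=V$.

Since $L(\gamma_\tau)\to L(\gamma)$ pointwise and boundedly, $L(\gamma_\tau)^{1/2}V_\tau\rightharpoonup L(\gamma)^{1/2}\dot\gamma$ in $L^2(0,T;H)$. Now (3) follows from (7), (9) and weak lower semicontinuity of the norm.

**Step 3: the equation.** Apply (6) with $\eta=\gamma_\tau(t)-\gamma(t)$. By (9) and dominated convergence,
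$$\int_0^T|\mathcal E'(\gamma_\tau)(\gamma_\tau-\gamma)|\,dt\le C\Big(\int_0^T\|V_\tau\|^2dt\Big)^{1/2}\Big(\int_0^T\|\gamma_\tau-\gamma\|_{C^1}^2\,dt\Big)^{1/2}\longrightarrow0.$$
So, along a subsequence, the hypothesis of Lemma 1(b) holds at a.e. $t\in(0,T)$.

Let $\eta\in L^\infty(0,T;X)$. Lemma 1(b), the last bound in (5) and dominated convergence give
$$\int_0^T\mathcal E'(\gamma_\tau)\eta\,dt\to\int_0^T\mathcal E'(\gamma)\eta\,dt.$$
The expression $L(u)P_u\eta$ involves only the first derivative of $u$. So (9) and dominated convergence give $L(\gamma_\tau)P_{\gamma_\tau}\eta\to L(\gamma)P_\gamma\eta$ strongly in $L^2(0,T;H)$. Since $V_\tau\rightharpoonup\dot\gamma$,
$$\int_0^TL(\gamma_\tau)\langle V_\tau,P_{\gamma_\tau}\eta\rangle\,dt\to\int_0^TL(\gamma)\langle\dot\gamma,P_\gamma\eta\rangle\,dt.$$
The left sides of the last two displays add up to zero by $(*)$. This proves (2). The map $\gamma$ does not depend on $T$, so it is a global weak solution. ∎

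## 4. Subconvergence: proof of (B)

Let $\gamma$ be any global weak solution. By (3) and (5), $\int_0^\infty\|\dot\gamma\|^2dt<\infty$. So we can choose times $t_j\uparrow\infty$ at which $\gamma(t_j)\in K$ and $(*)$ holds, and such that $v_j=\dot\gamma(t_j)\to0$ in $H$.

Let $q_j$ be the mean of $\gamma(t_j)$, and put $u_j=\gamma(t_j)-q_j$. By translation invariance, $(u_j,v_j)$ satisfies $(*)$. The $u_j$ are bounded in $H$, so after passing to a subsequence, $u_j\rightharpoonup u$ in $H$. By (6) and Lemma 1(a), $\mathcal E'(u_j)(u_j-u)\to0$. Lemma 1(b) and (6) now give $u_j\to u$ in $X$ and
$$\mathcal E'(u)\eta=\lim\mathcal E'(u_j)\eta=0\qquad\text{for all }\eta\in X.\qquad∎$$

## 5. The case $p=2$: proof of (C)

### Uniqueness

Let $\gamma,\mu\in H^1(0,T;H)$. Suppose that for a.e. $t$ the pairs $(\gamma,\dot\gamma)$ and $(\mu,\dot\mu)$ lie in $K\times H$ and satisfy $(*)$. Put $w=\gamma-\mu$ and $m=\|\dot\gamma\|+\|\dot\mu\|\in L^2(0,T)$. We claim that
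$$\frac d{dt}\|w\|^2\le C(1+m^2)\|w\|^2\qquad\text{for a.e. }t.\tag{10}$$
By Gronwall's lemma, $\gamma(0)=\mu(0)$ then implies $\gamma=\mu$. In particular, weak solutions are unique.

Write $L_u=L(u)$ and $b_u=\big(\lambda L_u^{-2}-\frac32L_u^{-6}|u''|^2\big)u'$. Divide each equation $(*)$ by the corresponding length, test with $w$, and subtract:
$$\begin{aligned}\frac12\frac d{dt}\|w\|^2+L_\gamma^{-4}\|w''\|^2={}&(L_\mu^{-4}-L_\gamma^{-4})\langle\mu'',w''\rangle-\int_0^1(b_\gamma-b_\mu)\cdot w'\,dx\\&-\langle\dot\gamma,(\Phi_\gamma w)\gamma'\rangle+\langle\dot\mu,(\Phi_\mu w)\mu'\rangle.\end{aligned}\tag{11}$$

We have
$$|L_\gamma-L_\mu|\le\|w'\|_\infty\le\|w''\|,\qquad\big\||\gamma''|^2-|\mu''|^2\big\|_1\le C\|w''\|.$$
With (5), these give $\|b_\gamma-b_\mu\|_1\le C\|w''\|$. So the first two terms on the right of (11) are at most $C\|w'\|_\infty\|w''\|$.

For the last two terms, the constant-speed condition gives
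$$2\gamma'\cdot w'=L_\gamma^2-L_\mu^2+|w'|^2,\qquad2\mu'\cdot w'=L_\gamma^2-L_\mu^2-|w'|^2.\tag{12}$$
Since $\int_0^1k(x,y)\,dy=0$, the constant $L_\gamma^2-L_\mu^2$ does not contribute to $\Phi$. Hence $|\Phi_\gamma w|+|\Phi_\mu w|\le C\|w'\|^2$, and these two terms are at most $Cm\|w'\|^2$.

Integration by parts gives $\|w'\|^2\le\|w\|\|w''\|$. Each component of $w'$ has a zero, so $\|w'\|_\infty^2\le2\|w'\|\|w''\|$. Therefore (11) yields
$$\frac12\frac d{dt}\|w\|^2+c\|w''\|^2\le C\|w\|^{1/4}\|w''\|^{7/4}+Cm\|w\|\|w''\|.$$
Young's inequality gives (10).

### The energy inequality

The unique solution $\gamma$ is the one constructed in Section 3, so $\gamma(s)\in K$ for every $s\ge0$. By (A) there is a global weak solution $\mu$ starting from $\gamma(s)$, and it also takes values in $K$. Applying (10) to $\gamma(s+\cdot)$ and $\mu$ shows that they coincide. Inequality (3) for $\mu$ on $[0,t-s]$ is then (4).

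### Convergence in $H^4$

Take $u_j$, $v_j$ and $u$ from Section 4, and write $L_j=L(u_j)$. Multiply $(*)$ by $L_j^3$ and apply Fubini's theorem to the $\Phi$ term. This gives
$$\int_0^1\big(u_j''\cdot\eta''+\sigma_j\,u_j'\cdot\eta'+L_j^4\,v_j\cdot\eta\big)\,dx=0\qquad\text{for all }\eta\in X,$$
where the functions
$$\sigma_j(y)=L_j^3\,a_{u_j}(y)+L_j^2\int_0^1k(x,y)\,(v_j\cdot u_j')(x)\,dx$$
are bounded in $L^1$.

Thus the distribution $W_j=u_j'''-\sigma_ju_j'$ on $S$ satisfies $W_j'=-L_j^4v_j\to0$ in $L^2$. Its mean $-\int_0^1\sigma_ju_j'\,dx$ is bounded. After passing to a subsequence, $W_j$ therefore converges in $H^1(S)$ to a constant vector $W$.

It follows that $u_j'''=W_j+\sigma_ju_j'$ is bounded in $L^1$. So $u_j''$ is absolutely continuous and bounded in $L^\infty$. Differentiating $u_j'\cdot u_j''=0$ gives $|u_j''|^2+W_j\cdot u_j'+L_j^2\sigma_j=0$. Eliminating $\sigma_j$, we obtain
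$$u_j'''=W_j-L_j^{-2}\big(|u_j''|^2+W_j\cdot u_j'\big)\,u_j'.\tag{13}$$

The right side of (13) is bounded in $L^\infty$, so $u_j\to u$ in $C^2$ by the Arzelà–Ascoli theorem. The right side then converges uniformly, so $u_j\to u$ in $C^3$. Since $H^1(S)$ is a Banach algebra, the right side now converges in $H^1$. Hence $u_j\to u$ in $H^4$.

The limit $u$ solves the ordinary differential equation (13) with the constants $W$ and $L(u)$, so it is smooth. By (B) it is a critical point of $\frac12\int|\kappa|^2ds+\lambda L$, that is, an elastica. ∎

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[Ba] R. Badal, *Curve-shortening flow of open, elastic curves in $\mathbb R^2$ with repelling endpoints: a minimizing movement approach*, arXiv:1902.08079.

[BHV1] S. Blatt, C. Hopper, N. Vorderobermeier, *A minimising movement scheme for the $p$-elastic energy of curves*, J. Evol. Equ. 22 (2022); arXiv:2101.10101.

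[BHV2] S. Blatt, C. Hopper, N. Vorderobermeier, *A regularized gradient flow for the $p$-elastic energy*, arXiv:2104.10388.

[Br] F. E. Browder, *Nonlinear elliptic boundary value problems and the generalized topological degree*, Bull. Amer. Math. Soc. 76 (1970), 999–1005.

[LS] J. Langer, D. A. Singer, *Curve straightening and a minimax argument for closed elastic curves*, Topology 24 (1985), 75–88.

[OW] S. Okabe, G. Wheeler, *The $p$-elastic flow for planar closed curves with constant parametrization*, J. Math. Pures Appl. (9) 173 (2023), 1–42; arXiv:2104.03570. Numbering and comparisons refer to the arXiv version.

[RS] R. Rossi, G. Savaré, *Gradient flows of non convex functionals in Hilbert spaces and applications*, ESAIM Control Optim. Calc. Var. 12 (2006), 564–614.
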